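# Every admissible set is the delta set of a numerical semigroup with 16 generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delta set of a numerical semigroup is a finite set whose minimum equals its greatest common divisor. We prove that every nonempty set with these properties occurs. This solves the realization problem for delta sets. Moreover, every such set occurs in embedding dimension 16, and in each larger embedding dimension.

## 1. Introduction

A *numerical semigroup* is a submonoid $S$ of $(\mathbb N_0,+)$ with finite complement. Its *embedding dimension* is the number of its atoms (minimal generators). For $s\in S$, the *set of lengths* $\mathsf L_S(s)$ consists of all $l$ such that $s$ is a sum of $l$ atoms. We put $\mathsf L_S(s)=\emptyset$ for $s\notin S$. The *delta set*, or set of distances, $\Delta(S)$ consists of all differences between consecutive elements of the sets $\mathsf L_S(s)$.

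If $S\ne\mathbb N_0$, then $\Delta(S)$ is finite and nonempty, and $\min\Delta(S)=\gcd\Delta(S)$; see [3, §1.1] and [5, Proposition 1.4.4]. The *realization problem*, as formulated by Colton and Kaplan [3, Question 1], has two parts.

1. Which finite sets are delta sets of numerical semigroups?
2. Given $e$, which finite sets are delta sets of numerical semigroups of embedding dimension $e$?

The first part is also posed in [10, Problem 4.9] and in the introduction of [7].

### Previous results

- Bowles, Chapman, Kaplan and Reiser [2] realized the sets $\{d,2d,\dots,td\}$ and $\{1,\dots,n-2\}\cup\{2n-5\}$.
- Colton and Kaplan [3] realized every two-element set $\{d,td\}$, using $t+1$ generators. They proved that three generators do not suffice when $t\ge3$.
- García-Sánchez, Llena and Moscariello [4] determined the delta sets in embedding dimension three. Other special families continue to be studied, for example in [12].
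- Geroldinger and Schmid [6] realized every finite nonempty $D$ with $\min D=\gcd D$ by a finitely generated *Krull* monoid. No numerical semigroup other than $\mathbb N_0$ is Krull.
- Geroldinger and Schmid [7] also showed that every finite nonempty subset of $\mathbb N_{\ge2}$ is a set of lengths in some numerical semigroup. This gives $D\subseteq\Delta(S)$, but it does not exclude further distances.

### New results

A *$d$-interval* is a finite nonempty arithmetic progression with difference $d$. Singletons are allowed.

**Theorem A.** *Let $D$ be a finite nonempty set of positive integers with $d:=\min D=\gcd D$, and let $e\ge16$. There is a numerical semigroup $S$ of embedding dimension $e$ with $\Delta(S)=D$. It can be chosen so that $\mathsf L_S(s)$ is a $d$-interval for all but finitely many $s\in S$, and has exactly two elements for the remaining $s$.*

This answers the first question completely, and the second for every $e\ge16$. We can also prescribe a set of lengths, up to translation, while controlling all the others.

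**Theorem B.** *Let $d\ge1$ and let $L\subseteq d\mathbb Z$ be finite and nonempty. There is a numerical semigroup in which a translate of $L$ is a set of lengths, and every set of lengths is a $d$-interval or a translate of $L$.*

### Method

In outline, our strategy resembles the one that Baeth and Geroldinger [1] use for direct-sum decompositions of modules. They describe a monoid by an integer matrix, read off distances from an explicit configuration in a lattice of higher rank, and transfer the result back. Their transfer homomorphisms are specific to Krull monoids. Section 2 proves a substitute for numerical semigroups. Section 3 deduces Theorem B, which already answers the first question. Section 4 stores an arbitrary set $D$ in one continued fraction and proves Theorem A.

Three further ideas are borrowed. Gluing of numerical semigroups is classical [11]. Constructing numerical semigroups inside $\mathbb Q$ with coprime denominators is as in [7]. Encoding unboundedly much data in fixed dimension by a continued fraction is inspired by Nguyen and Pak [9].

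### Conventions

For $z\in\mathbb Z^n$, let $\ell(z)$ be the sum of its coordinates. Inequalities and minima of vectors are taken coordinatewise. The standard basis vectors are $\mathbf e_\nu$.

Write $g\sqsubseteq v$ if each coordinate of $g$ lies between $0$ and the corresponding coordinate of $v$, endpoints included. By Dickson's lemma, a subgroup $\Lambda\subseteq\mathbb Z^n$ has finitely many $\sqsubseteq$-minimal nonzero elements. They form its *Graver basis* [8]. By induction on the $1$-norm, each $v\in\Lambda$ is a sum of Graver basis elements $g\sqsubseteq v$. We call this a *conformal decomposition*. Each of its subsums is again $\sqsubseteq v$.

## 2. A transfer theorem

Fix $d\ge1$. Let $\Lambda\subseteq\mathbb Z^n$ be a subgroup and $c\colon\Lambda\to\mathbb Z$ a homomorphism. Assume:

**(A1)** $\mathbb Z^n/\Lambda$ is torsion-free and $\Lambda\cap\mathbb N_0^n=\{0\}$.

Then $\Lambda$ is a direct summand, and we extend $c$ to $\mathbb Z^n$. Let $\Lambda^\perp$ be the group of integer linear forms vanishing on $\Lambda$. Stiemke's theorem says that a subspace meeting the nonnegative orthant only in $0$ is orthogonal to a strictly positive vector. Hence there is $\omega\in\Lambda^\perp$ with $\omega(\mathbf e_\nu)>0$ for all $\nu$.

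A *fibre* is a set $Z=(z+\Lambda)\cap\mathbb N_0^n$ with $z\in\mathbb N_0^n$. It is finite, because $\omega$ is constant on it. Put
$$Z_0=\{z\in Z: c(z)=\max c(Z)\},\qquad Z_1=\{z\in Z: c(z)=\max c(Z)-1\}.$$
These sets do not depend on the extension of $c$. We call $(\Lambda,c)$ *admissible* if (A1) and the following conditions hold.

**(A2)** $\ell(v)\equiv c(v)\pmod d$ for all $v\in\Lambda$.

**(A3)** No $v\in\Lambda$ with $c(v)=0$ has the form $\mathbf e_\mu-\mathbf e_\nu$ with $\mu\ne\nu$.

**(A4)** For every fibre $Z$, the function $\ell$ is constant on $Z_0$.

**Theorem 1.** *Let $(\Lambda,c)$ be admissible, and let $\mathcal Z$ be a finite nonempty family of fibres $Z$ with $Z_1\neq\emptyset$. There is a numerical semigroup $S$ of embedding dimension $n+4$ with the following properties.*

1. *$d\in\Delta(S)$, and $\mathsf L_S(s)$ is a $d$-interval for all but finitely many $s\in S$.*
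2. *Every set of lengths of $S$ is a $d$-interval or a translate of $\ell(Z_1)$ for some fibre $Z$.*
3. *For each $Z\in\mathcal Z$, a translate of $\ell(Z_1)$ is a set of lengths of $S$.*

Throughout this section, put
$$\varphi=2d^2-1,\qquad f_0=1+d+\varphi(2+d).$$

### 2.1. Projection to rank one

**Lemma 2.** *There are an integer $m\ge2$ with $m\equiv-1\pmod{df_0}$ and a linear form $\pi\colon\mathbb Z^n\to\mathbb Z$ with the following properties.*

- **(P1)** *The numbers $a_\nu=\pi(\mathbf e_\nu)$ are distinct, congruent to $1$ modulo $d$, and larger than $\xi:=(d+1)m+1$.*
- **(P2)** *$\pi(v)=-mc(v)$ for $v\in\Lambda$.*
- **(P3)** *If $v\in\mathbb Z^n\cap(-m,m)^n$ and $|\pi(v)|\le m$, then $v\in\Lambda$.*
- **(P4)** *If $z\in Z\in\mathcal Z$ and $z'\in\mathbb N_0^n$ satisfy $\pi(z')\le\pi(z)+m$ and $\pi(z')\equiv\pi(z)\pmod m$, then $z'\in Z$.*

*Proof.* Let $b$ be the largest value of $\omega$ on the fibres in $\mathcal Z$. The set $Y=\{z\in\mathbb N_0^n:\omega(z)\le2b+1\}$ is finite.

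By (A2), $\ell-c$ induces a homomorphism from the free group $\mathbb Z^n/\Lambda$ to $\mathbb Z/d\mathbb Z$. So the forms $\psi\in\Lambda^\perp$ with $\psi\equiv\ell-c\pmod d$ make up a coset of $d\Lambda^\perp$. For $v\notin\Lambda$, the equation $\psi(v)=0$ defines a proper hyperplane in $\Lambda^\perp\otimes\mathbb Q$. Finitely many hyperplanes cannot cover the coset. We may therefore choose $\psi$ in it such that
$$\psi(z-z')\ne0\quad\text{whenever } z,z'\in Y \text{ and } z-z'\notin\Lambda .$$
Choose $m\ge2$ with $m\equiv-1\pmod{df_0}$ and $m>|\psi(z-z')|$ for all $z,z'\in Y$.

Similarly, choose $\chi\in\Lambda^\perp$ that is nonzero on every integer vector in $(-m,m)^n\setminus\Lambda$. After adding a large multiple of $\omega$, we may also assume that the ratios $\chi(\mathbf e_\nu)/\omega(\mathbf e_\nu)$ are positive, the largest being less than twice the smallest. For a large integer $H$, put
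$$\pi=Hdm\chi+\psi-mc .$$

Then (P2) holds, and $\pi\equiv\psi+c\equiv\ell\pmod d$. For large $H$, property (P3) holds, $a_\nu>\xi$ for all $\nu$, and there is $\theta\ge m$ with $\theta\omega\le\pi\le2\theta\omega$ on $\mathbb N_0^n$. The $a_\nu$ are distinct by (P3), (P2) and (A3).

In the situation of (P4), we have $\theta\omega(z')\le2\theta\omega(z)+\theta$, so $z'\in Y$. Also $\psi(z-z')\equiv0\pmod m$. Hence $\psi(z-z')=0$, and $z'\in Z$. ∎

For $(z,k)\in\mathbb Z^n\times\mathbb Z$, put $\varepsilon(z,k)=\ell(z)-k$. Choose $B\ge d$ bounding $|\varepsilon|$ on the Graver basis of the lattice
$$\{(z,k)\in\mathbb Z^{n+1}:\pi(z)+mk=0\},$$
and put $I=d\mathbb Z\cap[-3B,3B]$.

### 2.2. Four auxiliary generators

The next semigroup has a gap $f$ such that adding any nonzero element to $f$ produces a long $d$-interval of lengths.

**Lemma 3.** *There are a positive integer $M$, a numerical semigroup $U$ of embedding dimension four, and an integer $f\notin U$ larger than all atoms of $U$, with the following properties. Put $b_\nu=Ma_\nu+1$ and $\lambda=Mm-1$.*

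- **(U1)** *The numbers $b_1,\dots,b_n,f$ are pairwise coprime, and $\gcd(f,m)=1$.*
- **(U2)** *Every set of lengths of $U$ is a $d$-interval.*
- **(U3)** *$\mathsf L_U(2f)\supseteq2\lambda+I$, and $\mathsf L_U(u+f)\supseteq\mathsf L_U(u)+\lambda+I$ for all $u\in U\setminus\{0\}$.*

*Proof.* Let $T=\langle d+1,2d+1\rangle$. The largest integer outside $T$ is $\varphi$. The sums of $l$ atoms of $T$ are the numbers $l(d+1)+jd$ with $0\le j\le l$. Therefore
$$\mathsf L_T(x)=\Big\{l\in\mathbb Z:\ l\equiv x \ (\mathrm{mod}\ d),\ \ \frac{x}{2d+1}\le l\le\frac{x}{d+1}\Big\}.\tag{1}$$

By (P1), the integers
$$\rho_\nu=(a_\nu-\xi)\big((d+1)a_\nu-\xi\big)+\varphi a_\nu\big((d+2)a_\nu-2\xi\big)$$
are positive. Let $M$ be a large multiple of $dm\prod_\nu\rho_\nu\prod_{\mu<\nu}|a_\mu-a_\nu|$. Define
$$\beta=1+\xi M,\qquad\beta'=\beta+d,\qquad U=\beta'T+\beta T,\qquad f=\beta\beta'+\varphi(\beta+\beta').$$

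The numbers $\beta$ and $\beta'$ are coprime. Each of the four evident generators of $U$ is less than $\beta\beta'$, so it has only one representation $\beta'x+\beta y$ with $x,y\in\mathbb N_0$. Thus these generators are distinct atoms, and they are smaller than $f$.

The integer solutions of $f=\beta'x+\beta y$ are $x=\varphi+i\beta$, $y=\varphi+(1-i)\beta'$. In each of them, one of $x,y$ is negative or equal to $\varphi$. Hence $f\notin U$.

*Proof of (U1).* A prime dividing $b_\nu$ does not divide $M$. If it also divided $b_\mu$ with $\mu\ne\nu$, it would divide $a_\mu-a_\nu$, hence $M$. Since $a_\nu\beta\equiv a_\nu-\xi\pmod{b_\nu}$, we have $a_\nu^2f\equiv\rho_\nu\pmod{b_\nu}$. As $\rho_\nu\mid M$, this gives $\gcd(f,b_\nu)=1$. Finally, $f\equiv f_0\pmod m$ and $\gcd(f_0,m)=1$.

We have $\xi/(2d+1)<m<\xi/(d+1)$. So (1) implies:

> (∗) For a fixed integer $r$ and a fixed bound $W$, and for all large $M$ as above, $\mathsf L_T(\beta+r)$ contains every integer $l\equiv1+r\pmod d$ with $|l-Mm|\le W$.

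We use (∗) for finitely many $r$ and $W$, all independent of $M$.

*Proof of (U2).* The set $\mathsf L_U(u)$ is the union of the $d$-intervals $\mathsf L_T(x)+\mathsf L_T(y)$ over all $x,y\in T$ with $u=\beta'x+\beta y$. Order these representations by $x$. Because $\beta,\beta'\in T$, two consecutive ones have the form $(x,y+\beta')$ and $(x+\beta,y)$ with $x,y\in T$. Their $d$-intervals meet, since $Mm+1\in\mathsf L_T(\beta)\cap\mathsf L_T(\beta')$ by (∗). So the union is a $d$-interval.

*Proof of (U3).* We have $2f=\beta'(\beta+2\varphi)+\beta(\beta'+2\varphi)$ and $\varphi\equiv-1\pmod d$. By (∗), both $\mathsf L_T(\beta+2\varphi)$ and $\mathsf L_T(\beta'+2\varphi)$ contain $\lambda+I$. This gives the first inclusion.

For $\alpha\in\{d+1,2d+1\}$,
$$f+\beta'\alpha=\beta'(\varphi+\alpha)+\beta(\beta'+\varphi),\qquad f+\beta\alpha=\beta(\varphi+\alpha)+\beta'(\beta+\varphi).$$
Here $\varphi+\alpha$ is a fixed element of $T$ whose lengths are divisible by $d$. By (∗), $\mathsf L_U(f+u)\supseteq Mm+I=1+\lambda+I$ for every atom $u$ of $U$. For a general $u\ne0$, apply this to one atom in each factorization of $u$. ∎

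### 2.3. Proof of Theorem 1

Let
$$S=\sum_{\nu=1}^n\mathbb N_0\,\frac{a_\nu}{b_\nu}+\frac mf\,U\ \subseteq\mathbb Q_{\ge0}.$$
This monoid is finitely generated, so a rescaling of it is a numerical semigroup.

Consider an expression
$$s=\sum_\nu x_\nu\frac{a_\nu}{b_\nu}+\frac mf u,\qquad x_\nu\in\mathbb N_0,\ u\in U.\tag{2}$$
Clear denominators and use (U1) and $\gcd(a_\nu,b_\nu)=1$. It follows that $s$ determines each $x_\nu$ modulo $b_\nu$, and $u$ modulo $f$.

If $s=a_\nu/b_\nu$, this forces $x_\nu\ge1$. If $s=m\alpha/f$ for an atom $\alpha$ of $U$, it forces $u\ge\alpha$. In both cases the expression is the trivial one. So the $n+4$ generators of $S$ are distinct atoms.

**A formula for the lengths.** Fix $s\in S$. Let $r_\nu\in[0,b_\nu)$ be the residue of $x_\nu$, and let $u_0$ be the least element of $U$ congruent to $u$ modulo $f$. Write $x_\nu=r_\nu+b_\nu z_\nu$ and $u=u_0+kf$. Then the equation in (2) says that $(z,k)$ lies in
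$$\Omega=\{(z,k)\in\mathbb N_0^{n+1}:\pi(z)+mk=N\},\qquad N:=s-\sum_\nu r_\nu\frac{a_\nu}{b_\nu}-\frac mfu_0 .$$
Put $A_k=\mathsf L_U(u_0+kf)-k\lambda$. Since $\sum_\nu b_\nu z_\nu=M(N-mk)+\ell(z)$, we obtain
$$\mathsf L_S(s)=\sum_\nu r_\nu+MN+\bigcup_{(z,k)\in\Omega}\big(\varepsilon(z,k)+A_k\big).\tag{3}$$

Call $(z,k)\in\Omega$ *active* if $k\ge2$, or if $k=1$ and $u_0\ne0$. Lemma 3 gives three facts.

- $A_0$ is a $d$-interval.
- If $u_0=0$, then $A_0=\{0\}$ and $A_1=\emptyset$.
- If $(z,k)$ is active, then $A_k$ is a $d$-interval containing $A_0+I$.

**Case 1: $\Omega$ contains an active point.** All values of $\varepsilon$ on $\Omega$ are congruent to $N$ modulo $d$. Let $J$ be the $d$-interval from $\min\varepsilon(\Omega)$ to $\max\varepsilon(\Omega)$.

A conformal decomposition joins any two points of $\Omega$ by a path in $\Omega$ along which $\varepsilon$ changes by at most $B$ per step. So each element of $J$ is within $B$ of $\varepsilon(\Omega)$.

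Now decompose conformally the vector from a non-active point to an active point. The last coordinates of the summands are nonnegative. Adding at most two suitable summands to the non-active point therefore gives an active point of $\Omega$. Hence each element of $J$ is within $3B$ of the value of $\varepsilon$ at an active point.

Consequently the union in (3) contains the $d$-interval $J+A_0$. Each nonempty set in that union is a $d$-interval meeting $J+A_0$. Thus $\mathsf L_S(s)$ is a $d$-interval. It contains a translate of $I$, so it has at least two elements. This case occurs for $s=2m$, and so $d\in\Delta(S)$.

**Case 2: $\Omega$ contains no active point.** Then $k\le1$ on $\Omega$. Also $z_\nu<m$ for all $\nu$, since otherwise $(z-m\mathbf e_\nu,k+a_\nu)$ would be active. So $N$ is bounded. There are finitely many choices of the $r_\nu$ and $u_0$, so this case occurs for only finitely many $s$.

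By (P3) and (P2), any two points $(z,k),(z',k')\in\Omega$ satisfy $z'-z\in\Lambda$ and $k'-k=c(z'-z)$. Thus all first components lie in one fibre $Z$. Conversely, if $(z,k)\in\Omega$ and $z'\in Z$, then $(z',k+c(z'-z))$ lies in $\Omega$ whenever its last coordinate is nonnegative. There are two possibilities.

- The largest $k$ is $0$. Then $\Omega=Z_0\times\{0\}$. By (A4) and (3), $\mathsf L_S(s)$ is a translate of the $d$-interval $A_0$.
- The largest $k$ is $1$. Then $u_0=0$ and $\Omega=(Z_0\times\{1\})\cup(Z_1\times\{0\})$. By (3), $\mathsf L_S(s)$ is a translate of $\ell(Z_1)$.

This proves assertions 1 and 2.

For assertion 3, let $Z\in\mathcal Z$ and $z\in Z_0$, and put $s=\pi(z)+m$. This is the value of $\pi$ on $Z_1$. So $s\in S$, with all $r_\nu=0$, $u_0=0$ and $N=s$. By (P4), every $(z',k)\in\Omega$ has $z'\in Z$, and hence $k=1+c(z'-z)\le1$. Since $(z,1)\in\Omega$, the second possibility of Case 2 holds, with the fibre $Z$. ∎

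## 3. Proof of Theorem B

Translate $L$ within $d\mathbb Z$ so that $\min L\ge2$. Partition a set of coordinates into one block of size $l$ for each $l\in L$, and one more block of size $d+1$. Let $\mathbf u_l$ and $\mathbf u_*$ be their indicator vectors. Put
$$\Lambda=\Big\{x_*\mathbf u_*+\sum_{l\in L}x_l\mathbf u_l:\ x_*,x_l\in\mathbb Z,\ \ x_*+\sum_l x_l=0\Big\},\qquad c=x_* .$$
Conditions (A1)–(A3) are immediate.

Every fibre has the form
$$Z=\Big\{z^\circ+x_*\mathbf u_*+\sum_l x_l\mathbf u_l:\ x_*,x_l\in\mathbb N_0,\ \ x_*+\sum_l x_l=N\Big\},$$
where $z^\circ\ge0$ has a zero coordinate in each block. The set $Z_0$ is the single point with $x_*=N$, so (A4) holds. If $N=0$, then $Z_1$ is empty. If $N\ge1$, then $Z_1=\{z^\circ+(N-1)\mathbf u_*+\mathbf u_l:l\in L\}$, so $\ell(Z_1)$ is a translate of $L$. Now apply Theorem 1. ∎

If the consecutive differences of $L$ are the elements of $D$, and $d=\min D=\gcd D$, this already gives $\Delta(S)=D$. It remains to bound the embedding dimension.

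## 4. Proof of Theorem A

The auxiliary notation of §§2.1–2.3 is no longer in force. Write $D=\{d\delta_1,\dots,d\delta_r\}$. Choose:

- an integer $R>\max_a\delta_a$ with $R\equiv1\pmod d$;
- a prime $q>2R$;
- an integer $\kappa\in[1,q-1]$ with $2\kappa\equiv\delta_1\pmod q$.

### 4.1. A continued fraction that stores $D$

Write points of $\mathbb Z^2$ as $(p,y)$. Put $E_0=(1,0)$, $O_0=(0,1)$, and
$$E_a=E_{a-1}+2O_{a-1}\quad(1\le a\le r),\qquad O_a=O_{a-1}+\mu_aE_a\quad(1\le a<r).$$
We choose the positive integers $\mu_a$ so that
$$\kappa\,y(E_a)\equiv\delta_a\pmod q\qquad(1\le a\le r).\tag{4}$$
This holds for $a=1$. If it holds for some $a<r$, then $y(E_a)$ is invertible modulo $q$. Since $E_{a+1}=(1+2\mu_a)E_a+2O_{a-1}$, a suitable $\mu_a$ gives (4) for $a+1$.

Each $y(E_a)$ is even and each $y(O_a)$ is odd. Whenever the terms are defined, $\det(E_a,O_a)=\det(E_a,O_{a-1})=1$. In particular, $p(E_a)$ is odd. Write $E_r=(P,Q)$ and put
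$$X(p,y)=Qp-Py .$$
Then $Q\ge2$, and $\gcd(q,2Q)=1$ by (4).

For $u,u'\in\mathbb Z^2$, say that $u'$ *splits* $u$ if $0<y(u')<y(u)$ and $X(u')$ lies between $0$ and $X(u)$, endpoints included.

**Lemma 4.**

1. *None of $E_1,\dots,E_r$ is split by any vector.*
2. *Every other $u\in\mathbb Z^2$ with $y(u)$ positive and even is split by some $(p',y')$ with $0\le p'\le y'\le Q$.*

*Proof.* Consider the list
$$E_0,\ E_0+O_0,\ E_1,\ \dots,\ E_{r-1}+O_{r-1},\ E_r,\ O_{r-1},\ \dots,\ O_0,\ -E_0,$$
in which we pass from $O_a$ to $O_{a-1}$ by subtracting one copy of $E_a$ at a time. All terms other than $\pm E_0$ satisfy $y>0$ and $0\le p\le y\le Q$.

Consecutive terms have determinant $1$. So the list runs counterclockwise through the upper half-plane, and every lattice point of that half-plane is a nonnegative integer combination of two consecutive terms. The form $X$ is positive on the terms before $E_r$, zero on $E_r$, and negative on the terms after it.

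To prove 1, write $u'=\alpha E_a+\alpha'O_{a-1}$ with $\alpha,\alpha'\in\mathbb Z$, and suppose $0<y(u')<y(E_a)$. Then $\alpha'\neq0$. Recall that $X(E_a)\ge0>X(O_{a-1})$. If $\alpha'>0$, then $\alpha\le0$, so $X(u')<0$. If $\alpha'<0$, then $\alpha\ge1$, so $X(u')>X(E_a)$. Thus $u'$ does not split $E_a$.

To prove 2, write $u$ as a nonnegative integer combination of two consecutive terms. One of them, $u'$, has positive coefficient and $y(u')>0$. Then $X(u')$ lies between $0$ and $X(u)$, and $y(u')\le y(u)$.

Suppose $y(u')=y(u)$. Then $y(u')$ is even, so $u'=E_a$ for some $a\ge1$. Both neighbours of $E_a$ in the list have $y>0$. Hence $u=E_a$, which was excluded. So $u'$ splits $u$. ∎

### 4.2. A lattice in $\mathbb Z^{12}$

Let $K\ge\kappa Q$ be a multiple of $d$. For parameters $(p,h,\sigma,\tau,i,j,k)\in\mathbb Z^7$, put
$$y=2h+j,\qquad X=Qp-Py,\qquad s=p+2\sigma,\qquad t=\kappa y+q\tau,\qquad\gamma=\sigma+\tau .$$
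Let $\Lambda\subseteq\mathbb Z^{12}$ consist of the vectors $v$ with coordinates
$$
\begin{aligned}
v_1&=X, & v_2&=-X,\\
v_3&=h, & v_4&=-h-j,\\
v_5&=s-i, & v_6&=Kj-s,\\
v_7&=(d+1)t,\qquad & v_8&=Kj-t-Rk,\\
v_9&=\gamma+i, & v_{10}&=j-\gamma,\\
v_{11}&=i, & v_{12}&=k .
\end{aligned}
$$
Adding them gives
$$\ell(v)=dt+i+2Kj+(1-R)k.\tag{5}$$

**Condition (A1).** Consider the group of linear forms on $\mathbb Z^7$ generated by the twelve coordinates. It contains $h,j,i,k,s,t,\gamma,X$, and hence $y$. Modulo this group,
$$\tau=-\sigma,\qquad p=-2\sigma,\qquad q\sigma=0,\qquad2Q\sigma=0 .$$
Since $\gcd(q,2Q)=1$, the group contains all seven parameters. So the parametrization has an integer left inverse. Thus the parameters are linear functions on $\Lambda$, and $\mathbb Z^{12}/\Lambda$ is torsion-free.

Suppose $v\ge0$. From $v_3+v_4=-j$ and $v_5+v_6+v_{11}=Kj$ we get $j=0$, and then $h=s=i=0$. Coordinates $7,8,12$ give $t=k=0$. The remaining coordinates give $X=\gamma=0$. Hence $v=0$.

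**The form $c$ and condition (A2).** Let $C$ be a multiple of $d$ such that $C\ge2+|i(g)|+|j(g)|$ for every $g$ in the Graver basis of $\Lambda$. Define
$$c=i+Cj+C^2k .$$
Then (A2) follows from (5). For Graver basis elements $g$, the choice of $C$ ensures that
$$(j(g),k(g))\ne(0,0)\quad\Longrightarrow\quad|c(g)|\ge2.\tag{6}$$

**Condition (A3).** Suppose $v=\mathbf e_\mu-\mathbf e_\nu\in\Lambda$ and $c(v)=0$. Every sum of distinct coordinates of $v$ has absolute value at most $1$. Applying this to $v_5+v_6+v_{11}$, then $v_7$, then $v_8$, gives $j=t=k=0$. So $i=c(v)=0$.

Now $2\kappa h+q\tau=0$ and $|h|\le1$ give $h=\tau=0$. Then $v_1=Qp$ gives $p=0$, and $v_5=2\sigma$ gives $\sigma=0$. So $v=0$, a contradiction.

### 4.3. The sets $\ell(Z_0)$ and $\ell(Z_1)$

Let $w^{(i)}\in\Lambda$ have $i=1$ and all other parameters zero. Its only negative coordinate is the fifth, equal to $-1$, and $c(w^{(i)})=1$.

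Let $w^{(k)}\in\Lambda$ have $k=1$ and all other parameters zero. Its only negative coordinate is the eighth, equal to $-R$, and $c(w^{(k)})=C^2$.

**Lemma 5.** *Condition (A4) holds. For every fibre $Z$, the set $\ell(Z_1)$ has at most two elements, and if it has two, their difference lies in $D$.*

*Proof.* Let $\eta\in\{0,1\}$, and suppose $z,z'\in Z_\eta$ have $\ell(z)\ne\ell(z')$. Put $v=z'-z$, so that $c(v)=0$. If $w\in\Lambda$ and $w\ge\min(0,v)$, then $z+w\ge\min(z,z')\ge0$, so $z+w\in Z$. Therefore
$$w\in\Lambda,\quad w\ge\min(0,v)\quad\Longrightarrow\quad c(w)\le\eta\le1.\tag{7}$$
The same holds for $-v$, so we may change the sign of $v$ at any time. Below, $p,y,s,t,i,j,k$ refer to $v$.

*Step 1: $i=j=k=0$.* Suppose $(j,k)\ne(0,0)$. By (6), some summand $g$ in a conformal decomposition of $v$ has $|c(g)|\ge2$. Both $g$ and $v-g$ are $\ge\min(0,v)$, and $c(v-g)=-c(g)$. This contradicts (7). So $j=k=0$ and $i=c(v)=0$. By (5), $\ell(v)=dt$, and so $t\ne0$.

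*Step 2: $|t|<R$.* Otherwise we may assume $t\ge R$. Then $v_8\le-R$, and $w^{(k)}$ contradicts (7).

Since $0<|t|<q$ and $t\equiv\kappa y\pmod q$, we have $y\ne0$. Assume $y>0$. Note that $y$ is even, because $j=0$.

*Step 3: $(p,y)=E_a$ for some $a\ge1$.* Otherwise Lemma 4 gives a vector $(p',y')$ that splits $(p,y)$, with $0\le p'\le y'\le Q$. Let $j'\in\{1,2\}$ have the parity of $y'$. Let $w\in\Lambda$ have parameters
$$\big(p',\ (y'-j')/2,\ 0,\ 0,\ 0,\ j',\ 0\big).$$
We check that $w\ge\min(0,v)$.

- In coordinates $1$ and $2$, this holds because $X(p',y')$ lies between $0$ and $X(p,y)$.
- The number $y'+j'$ is the least even integer above $y'$. So $w_4=-(y'+j')/2\ge-y/2=v_4$.
- All other coordinates of $w$ are nonnegative, since $y'\ge j'$, $p'\ge0$, and $K\ge\kappa Q\ge\max(p',\kappa y')$.

But $c(w)=Cj'\ge2$, contradicting (7).

*Step 4: conclusion.* By (4), $t\equiv\delta_a\pmod q$. Since $|t-\delta_a|<2R<q$, we get $t=\delta_a$. Thus $|\ell(z')-\ell(z)|=d\delta_a\in D$.

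Moreover, $p$ is odd, so $s$ is odd. After a possible change of sign, $s\le-1$. Then $w^{(i)}\ge\min(0,v)$, and (7) forces $\eta=1$. This proves (A4).

Finally, three points of $Z_1$ with distinct values of $\ell$ would have all three pairwise differences with odd parameter $p$. This is impossible. ∎

**Lemma 6.** *For each $a\in\{1,\dots,r\}$, there is a fibre $Z$ such that $\ell(Z_1)$ is a translate of $\{0,d\delta_a\}$.*

*Proof.* Since $p(E_a)$ is odd and (4) holds, there is $v\in\Lambda$ with
$$(p,y)=E_a,\qquad s=-1,\qquad t=\delta_a,\qquad i=j=k=0 .$$
Put $z=-\min(0,v)$. The fibre of $z$ is $Z=z+F$, where $F=\{w\in\Lambda:w\ge\min(0,v)\}$. The set $F$ contains $0$, $v$ and $w^{(i)}$.

Let $w\in F$, and let the parameters now refer to $w$. Coordinates $1$–$8$, $11$ and $12$ give
$$0\le X\le X(E_a),\qquad j\le y\le y(E_a)-j,\qquad i-1\le s\le Kj,$$
$$t\ge0,\qquad t+Rk\le\delta_a+Kj,\qquad i\ge0,\qquad k\ge0 .$$
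In particular $Kj\ge-1$, so $j\ge0$. By Lemma 4, the vector $(p,y)$ does not split $E_a$. Hence $y\in\{0,y(E_a)\}$ and $j=0$.

It follows that $i\in\{0,1\}$. Since $\delta_a<R$, it also follows that $k=0$ and $0\le t\le\delta_a$. As $t\equiv\kappa y\pmod q$, equation (4) gives $t\in\{0,\delta_a\}$.

Thus $c(w)=i\in\{0,1\}$ on $F$, and the value $1$ is attained at $w^{(i)}$. So $Z_1=\{z+w:w\in F,\ i(w)=0\}$. For these $w$, equation (5) gives $\ell(w)=dt\in\{0,d\delta_a\}$. The two values are attained at $w=0$ and $w=v$. ∎

### 4.4. Conclusion

By §4.2 and Lemma 5, the pair $(\Lambda,c)$ is admissible. For $e\ge16$, regard $\Lambda$ as a subgroup of $\mathbb Z^{e-4}$ by appending zero coordinates. The new fibres are products of old fibres with single points. So admissibility and Lemmas 5 and 6 are preserved.

Apply Theorem 1 with $\mathcal Z$ the family of fibres from Lemma 6. We obtain a numerical semigroup $S$ of embedding dimension $e$.

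By Lemma 5, every set of lengths of $S$ is a $d$-interval or a pair whose difference lies in $D$. Since $d\in D$, this gives $\Delta(S)\subseteq D$. Lemma 6 gives $D\subseteq\Delta(S)$. By Theorem 1(1), only finitely many elements have a set of lengths that is not a $d$-interval. ∎

## 5. Two remarks

**The constant 16.** Let $e_0$ be the least embedding dimension in which every finite nonempty $D$ with $\min D=\gcd D$ occurs. The set $\{1,3\}$ does not occur with three or fewer generators [3]. Hence $4\le e_0\le16$. We have not determined $e_0$.

**No such bound exists in Theorem B.** Suppose $S$ has $e$ atoms and $|\mathsf L_S(s)|>2^e$. Then two factorizations of $s$ of different lengths are congruent modulo $2$, as vectors in $\mathbb N_0^e$. Their average is again a factorization, so $\mathsf L_S(s)$ contains a three-term arithmetic progression. Large sets without such progressions therefore need unboundedly many generators to occur as sets of lengths.
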